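\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\ELCP}{\mathrm{ELCP}}
\newcommand{\LLCP}{\mathrm{LLCP}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\SNE}{\mathrm{SNE}}

\title{\bf A one-step reduction of Lemke-verified linear complementarity problems to bimatrix games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $M\in\R^{m\times m}$ and $q\in\R^m$, the linear complementarity problem $\LCP(q,M)$ asks for $z\ge0$ such that $q+Mz$ is nonnegative and orthogonal to $z$. Lemke's algorithm with a covering vector $d>0$ follows a path in a graph whose endpoints, apart from the starting one, are the solutions and the secondary rays. The main theorem of Adler and Verma (2013) states that, if $d$ is nondegenerate with respect to $M$, these endpoints correspond one-to-one to the symmetric equilibria of an explicit symmetric bimatrix game. We give a short proof using a different game, in which Lemke's artificial variable is the negative of the equilibrium cost. The proof consists of one matrix identity and the observation that a distant hyperplane cuts each secondary ray exactly once. The game has $m+1$ strategies instead of $m+2$, and the assumption on $d$ is not needed.
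\end{abstract}

\section{Introduction}

For $M\in\R^{m\times m}$ and $q\in\R^m$, the linear complementarity problem $\LCP(q,M)$ is to
\[
\mbox{find } z\in\R^m \mbox{ with }\quad z\ge0,\quad q+Mz\ge0,\quad z\T(q+Mz)=0 .
\]
Lemke's algorithm \cite{lemke} relaxes the problem by adding to $q$ a multiple $dz_0$ of a positive \emph{covering vector} $d$. It then follows a path in a graph formed by the relaxed solutions. The path starts at the \emph{primary ray} and ends at a solution or at a \emph{secondary ray}. When every secondary ray yields a certificate of unsolvability, the graph places the problem in the class PPAD \cite{papa}. Such a problem reduces to a bimatrix game, because finding an equilibrium of these games is PPAD-complete \cite{dgp,cdt}, but the reduction obtained in this way is long and indirect.

Adler and Verma \cite{av} found a direct reduction. They make the usual assumption that Lemke's polyhedron is nondegenerate, and they also assume that the nonzero solutions of $\LCP(d,M)$ are nondegenerate. Their main theorem states that one can then write down a symmetric bimatrix game whose symmetric equilibria correspond one-to-one to the endpoints of Lemke's graph other than the primary ray. Their proof has four stages \cite[Sections 6--9]{av}. A first game, for the all-ones covering vector, produces either a solution or a candidate direction for a ray. This game is next applied to an augmented LCP that contains a large constant $\beta$, and now produces a solution, a ray, or a direction of one remaining type. The assumption on $d$ is used to complete such a direction to a solution or a ray. Finally, a change of variables handles general $d$. We know of no later simplification.\footnote{All comparisons refer to the arXiv text \cite{av}. We have not seen the full text of the related manuscript \cite{av2}.}

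We prove the theorem in one stage, and without the assumption on $\LCP(d,M)$. Let $e$ be the all-ones vector and $D=\mathrm{diag}(d)$. The cost matrix of our game is
\begin{equation}\label{eq:C}
C=\begin{bmatrix} D^{-1}(\beta M+qe\T) & D^{-1}q\\ 0&0\end{bmatrix}\in\R^{(m+1)\times(m+1)} .
\end{equation}
A mixed strategy stands for a point of the simplex $\{z\ge0\mid e\T z\le\beta\}$, and the equilibrium cost stands for $-z_0$. Equilibria of cost zero are the solutions of the LCP. The other equilibria are the points where the secondary rays leave the simplex.

Both ingredients have been used before. Truncating a complementarity problem to a large simplex is classical; see Eaves \cite{eaves} and the augmented LCP in \cite[Section 3.7]{cps}. Adler and Verma mention that augmentation and set it aside, because it gives their first game an uninformative pure equilibrium. Absorbing $q$ into the matrix by means of the term $qe\T$ is the device of Brooks and Reny \cite{br}, who reduce linear programs to zero-sum games. For $d=e$ and the LCP of a linear program, the first $m$ rows of \eqref{eq:C} are, up to sign, the upper block of their game as presented by Adler and von Stengel \cite[Section 3]{avs}, who interpret its value as a Phase~I variable. What we add is that these rows, completed by a zero row and read as a symmetric bimatrix game, capture exactly the endpoints of Lemke's graph for an arbitrary matrix $M$.

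Sections \ref{sec:lcp} and \ref{sec:games} recall standard facts about Lemke's graph and symmetric games. The reduction and its proof are in Section \ref{sec:red}. Section \ref{sec:ext} gives two extensions that the main theorem does not need, and Section \ref{sec:rem} compares the two reductions.

Inequalities between vectors are componentwise. The data may be real, except in statements about running time, where they are rational.

\section{The LCP and Lemke's graph}\label{sec:lcp}

Let $\SOL(q,M)$ be the set of solutions of $\LCP(q,M)$, and fix $d>0$. For $(z_0,z)\in\R\times\R^m$ we always write
\[
w=q+dz_0+Mz ,
\]
and we call the $2m+1$ numbers $z_0,z_i,w_i$ the \emph{variables}. Lemke's polyhedron and its complementary part, the \emph{extended LCP}, are
\[
P=\{(z_0,z)\mid z_0\ge0,\ z\ge0,\ w\ge0\},\qquad
\ELCP=\{(z_0,z)\in P\mid z\T w=0\}.
\]
Thus $z\in\SOL(q,M)$ if and only if $(0,z)\in\ELCP$.

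A \emph{vertex} or \emph{edge} of $\ELCP$ is a vertex or edge of $P$ that is contained in $\ELCP$. An unbounded edge of $\ELCP$ is called a \emph{ray}. Since $P$ lies in the nonnegative orthant, a ray has the form
\[
\{(\bar z_0,\bar z)+\lambda(u_0,u)\mid\lambda\ge0\},
\]
where $(\bar z_0,\bar z)$ is a vertex and $0\ne(u_0,u)\ge0$. The \emph{primary ray} is $\{(z_0,z)\in P\mid z=0\}$. All other rays are \emph{secondary}.

\emph{Lemke's graph} $G(d,q,M)$ has the vertices and edges of $\ELCP$ as its nodes, and joins each vertex to the edges that contain it. Its \emph{endpoints} are its nodes of degree one. The graph can be oriented \cite{todd}, but the orientation will play no role.

We call $P$ \emph{nondegenerate} if at most $m+1$ variables vanish at each of its points. This is the standing assumption of \cite{av}. Under it, the constraints tight at any point of $P$ are linearly independent, because they are among the $m+1$ constraints that determine some vertex. So a point with $m+1$ vanishing variables is a vertex, and a point with exactly $m$ lies on an edge along which these $m$ variables vanish. The edges of $P$ at a vertex are obtained by letting any one of the vanishing variables become positive.

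The next lemma is textbook material, proved here for completeness.

\begin{lemma}\label{lem}
\leavevmode
\begin{description}
\item[(i)] The direction $(u_0,u)$ of a secondary ray satisfies $e\T u>0$.
\item[(ii)] If $P$ is nondegenerate, then $\ELCP$ is the union of its vertices and edges, and its points with $z_0=0$ are vertices. These points and the rays are precisely the endpoints of $G(d,q,M)$.
\end{description}
\end{lemma}

\begin{proof}
(i) If $u=0$ then $u_0>0$, so $w>0$ far along the ray. Complementarity then forces the constant vector $z$ to be $0$, and the ray is primary.

(ii) At a point of $\ELCP$ each of the $m$ pairs $(z_i,w_i)$ contains a zero. So the point is a vertex or lies on an edge of $\ELCP$, and it is a vertex if also $z_0=0$. At a vertex with $z_0=0$, each pair contains exactly one zero, so only $z_0$ can become positive without violating complementarity; the degree is one. At a vertex with $z_0>0$, exactly one pair contains two zeros, and either of these, but no other, can become positive; the degree is two. Finally, a bounded edge has degree two and a ray has degree one.
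\end{proof}

Following \cite{av}, let $\LLCP(d,q,M)$ be the problem of finding a solution of $\LCP(q,M)$ or a secondary ray. A family of LCPs is \emph{Lemke($d$) PPAD-verified} if every secondary ray can be converted in polynomial time into a certificate that the LCP has no solution.

\section{Symmetric bimatrix games}\label{sec:games}

A square matrix $C$ defines the symmetric game in which the row and column players have cost matrices $C$ and $C\T$. A \emph{mixed strategy} is a vector $x\ge0$ with $e\T x=1$. It is a \emph{symmetric Nash equilibrium} if $Cx\ge e(x\T Cx)$. The set $\SNE(C)$ of these equilibria is nonempty \cite{nash}. As in \cite{av}, solving the game means finding a member of $\SNE(C)$.

Equivalently, a mixed strategy $x$ belongs to $\SNE(C)$ if and only if some real number $z_0$ satisfies
\begin{equation}\label{eq:ne}
Cx+ez_0\ge0,\qquad x\T(Cx+ez_0)=0 .
\end{equation}
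Indeed, the equation in \eqref{eq:ne} says that $z_0=-x\T Cx$.

\section{Reducing $\LLCP(d,q,M)$ to a symmetric bimatrix game}\label{sec:red}

Fix $\beta>0$ such that
\begin{equation}\label{eq:beta}
e\T z<\beta\quad\mbox{at every vertex $(z_0,z)$ of $P$.}
\end{equation}
Such a number exists because $P$ has finitely many vertices; an explicit value is given below. Let $C$ be the matrix \eqref{eq:C}, and write mixed strategies as $x=(y,t)$ with $y\in\R^m$ and $t\in\R$. We first identify the equilibria with points of $\ELCP$.

\begin{proposition}\label{prop:id}
The map $x\mapsto(z_0,z)=(-x\T Cx,\ \beta y)$ is a bijection from $\SNE(C)$ onto
\[
S=\{(z_0,z)\in\ELCP\mid e\T z\le\beta,\ \ z_0(\beta-e\T z)=0\}.
\]
\end{proposition}

\begin{proof}
The substitution $z=\beta y$ is a bijection from the mixed strategies onto $\{z\ge0\mid e\T z\le\beta\}$, and $t=1-e\T z/\beta$. Since $e\T y+t=1$, for every real $z_0$ we have
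\begin{equation}\label{eq:id}
Cx+ez_0=\begin{bmatrix}D^{-1}(Mz+q+dz_0)\\ z_0\end{bmatrix}
=\begin{bmatrix}D^{-1}w\\ z_0\end{bmatrix}.
\end{equation}
Hence \eqref{eq:ne} says exactly that $w\ge0$, $z_0\ge0$, $z_iw_i=0$ for all $i$, and $z_0t=0$; that is, $(z_0,z)\in S$.
\end{proof}

The main theorem follows by locating $S$ in Lemke's graph.

\begin{theorem}\label{thm}
Let $d>0$ and let $P$ be nondegenerate. Then $S$ consists of the following points, all distinct:
\begin{description}
\item[(i)] the point $(0,z)$, for each $z\in\SOL(q,M)$;
\item[(ii)] one point in the relative interior of each secondary ray.
\end{description}
Consequently, the symmetric Nash equilibria of the game \eqref{eq:C} correspond one-to-one to the endpoints of $G(d,q,M)$ other than the primary ray.
\end{theorem}

\begin{proof}
Let $H$ be the hyperplane $e\T z=\beta$. A point of $S$ outside $H$ has $z_0=0$, so it gives a solution. Conversely, for each solution $z$ the point $(0,z)$ is a vertex, so by \eqref{eq:beta} it lies in $S$ and outside $H$.

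The rest of $S$ is $\ELCP\cap H$. By \eqref{eq:beta} and convexity, $H$ misses every vertex and every bounded edge. It also misses the primary ray, on which $z=0$. Along a secondary ray, $e\T z$ starts below $\beta$ and grows at the constant rate $e\T u>0$. So the ray meets $H$ exactly once, in its relative interior. Different rays give different points, since edges meet only at vertices. By Lemma \ref{lem}(ii) there are no other points in $\ELCP\cap H$.

The last assertion now follows from Proposition \ref{prop:id} and the description of the endpoints in Lemma \ref{lem}(ii).
\end{proof}

It remains to note that the game and the correspondence are computable in polynomial time. For rational data, multiply $d,q,M$ by a common denominator, which changes neither $P$ nor $C$. Let $K$ be the largest absolute value of the resulting integer entries. A vertex of $P$ is a basic solution of the $m$ equations $w-dz_0-Mz=q$, so Cramer's rule gives $z_i\le m!\,K^m$ there. Hence
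\[
\beta=(m+1)!\,K^m
\]
satisfies \eqref{eq:beta}, and it has polynomial length.

Given $x=(y,t)\in\SNE(C)$, put $p=(z_0,z)=(-x\T Cx,\beta y)$. There are two cases.
\begin{description}
\item[1. $z_0=0$.] Then $z$ solves $\LCP(q,M)$.
\item[2. $z_0>0$.] Then $p$ is in the relative interior of a secondary ray, and the constraints tight at $p$ define the line containing that ray. Gaussian elimination gives its direction $(u_0,u)$, scaled so that $e\T u=1$. Its vertex is $p-\lambda(u_0,u)$ for the largest $\lambda$ that keeps this point in $P$, which is found by one ratio test.
\end{description}
In the other direction, a solution $z$, or the point $(z_0,z)$ at which a secondary ray meets $H$, gives the equilibrium $(z/\beta,\ 1-e\T z/\beta)$.

This reduces $\LLCP(d,q,M)$ to the game \eqref{eq:C}. In particular, for a Lemke($d$) PPAD-verified LCP, every symmetric equilibrium yields in polynomial time a solution or a certificate that none exists. The same applies to the variant in \cite{av} in which a secondary ray may instead certify that $M$ lies outside a prescribed matrix class.

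\section{Extensions}\label{sec:ext}

Nondegeneracy of $P$ is needed only for the one-to-one correspondence. The reduction itself works on degenerate data, with no perturbation.

\begin{proposition}
For arbitrary rational $M$, $q$ and $d>0$, every rational $x\in\SNE(C)$ yields in polynomial time a solution of $\LCP(q,M)$ or a secondary ray.
\end{proposition}

\begin{proof}
Proposition \ref{prop:id} does not assume nondegeneracy, so $x$ gives a solution or a point $p\in\ELCP\cap H$. In the second case let $F$ be the smallest face of $P$ containing $p$. Every variable that vanishes at $p$ vanishes on $F$, so $F\subseteq\ELCP$. A vertex of a nonempty rational polyhedron containing no line can be found in polynomial time \cite{schrijver}; find a vertex $p'$ of $F\cap H$.

The constraints of $P$ tight at $p'$ have rank at least $m$, because together with $e\T z=\beta$ they determine $p'$. So $p'$ is a vertex of $F$ or lies on an edge of $F$. As before, $H$ misses the vertices, the bounded edges and the primary ray. Thus $p'$ is in the relative interior of a secondary ray, which is recovered as in Case 2 above.
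\end{proof}

To use an algorithm that does not respect symmetry, one can pass to the imitation game of McLennan and Tourky \cite{mt}.

\begin{proposition}
Let $P$ be nondegenerate. The set of all Nash equilibria of the game with cost matrices $C$ and $-I$ corresponds one-to-one to the endpoints of $G(d,q,M)$ other than the primary ray.
\end{proposition}

\begin{proof}
A row strategy $s$ and a column strategy $x$ form an equilibrium exactly when
\[
\operatorname{supp}x\ \subseteq\ \arg\max_i s_i\ \subseteq\ \operatorname{supp}s\ \subseteq\ \arg\min_i\,(Cx)_i ,
\]
where the middle inclusion always holds. This implies $x\in\SNE(C)$. Now let $x\in\SNE(C)$. By Theorem \ref{thm}, exactly $m+1$ of the $2m+2$ numbers $z_0,t,z_i,w_i$ vanish, one in each complementary pair. By \eqref{eq:id}, the two outer sets above are then equal. So there is exactly one suitable $s$, the uniform distribution on $\operatorname{supp}x$.
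\end{proof}

\section{Concluding remarks}\label{sec:rem}

\begin{enumerate}
\item The saving comes from the way a mixed strategy is read. In \cite{av} the strategy $(y,t)$ stands for $z=y/t$. The face $t=0$ then lies at infinity and records only a direction, and two further stages are needed to obtain rays. With $z=\beta y$, that face lies in $H$, and its equilibria are actual points of rays. There is no need to distinguish types of rays or to consider $\LCP(d,M)$. The constant $\beta$ is not an added cost, since \cite{av} uses a bound of the same kind.

\item The correspondence is exact even in a boundary case where that of \cite{av} is not. Take $m=1$, $M=q=-1$ and $d=1$. Both nondegeneracy assumptions hold, and the only endpoint besides the primary ray is the ray $\{(1+\lambda,\lambda)\mid\lambda\ge0\}$. The game in \cite[Section 7]{av} has first two columns $(1,1,0)\T$ and $(-1,-1,0)\T$. So $(a,1-a,0)$ is a symmetric equilibrium for every $a\in[0,\frac12]$. All of these lead to the correct ray, but the correspondence is not injective. With $\beta=1$, the matrix \eqref{eq:C} has rows $(-2,-1)$ and $(0,0)$. Its only symmetric equilibrium is $(1,0)$, which gives the point $(z_0,z)=(2,1)$ of the ray.
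\end{enumerate}

\end{document}
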